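# A short proof of the Chang–Weinberger theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Weinberger proved that a closed oriented manifold of dimension $4k-1\ge 7$ with torsion in its fundamental group is simply and tangentially homotopy equivalent to infinitely many pairwise non-homeomorphic manifolds. We give a proof built on one explicit bordism and one explicit matrix. It uses no index theorem, no acyclic groups, no $L$-theory computation and no surgery exact sequence.

## 1. Introduction

Manifolds are topological and oriented. We write $-N$ for $N$ with the opposite orientation and $rN$ for $r$ disjoint copies of $N$. We prove the main theorem of [CW], namely its Theorem 1. ("Compact" there means closed, as the definition of $\tau_{(2)}$ requires.)

**Theorem (Chang–Weinberger).** *Let $M$ be a closed connected manifold of dimension $4k-1$, $k\ge2$, whose fundamental group is not torsion-free. Then there are infinitely many manifolds that are simple homotopy equivalent and tangentially equivalent to $M$, but are homeomorphic neither to $M$ nor to each other. They can be taken smooth if $M$ is smooth. They are distinguished by the invariant $\tau_{(2)}$.*

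As usual, a homotopy equivalence is tangential if it preserves stable tangent bundles. The definition of $\tau_{(2)}$ is recalled in Section 5.

### Previous proofs

The proof in [CW] applies Wall realization to a form whose $L^2$-signature differs from its ordinary signature. Cha [C, §2.1] gives a detailed account of the invariant, and Lim and Weinberger [LW, §6] use a variant of the same argument. The argument has two substantial inputs.

**(A) The two signatures agree on closed topological manifolds.** Three proofs are in use.

- One combines Atiyah's $L^2$-index theorem [A] with the rational comparison of smooth and topological bordism [COT, §5].
- One does index theory on Lipschitz manifolds [LS].
- The simplest I know is in the appendix of [CW]; see also [CM]. It embeds the fundamental group in an acyclic group by the theorem of Baumslag, Dyer and Heller [BDH], and then uses the fact that bordism is a homology theory.

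The last argument also gives Hausmann's theorem on $\pi_1$-injective null-bordisms, which is needed to define $\tau_{(2)}$. Related bordisms with complexity bounds are constructed in [CL, LW, L].

**(B) The two signatures differ on some simple unimodular even form over the integral group ring.** In [CW] this is deduced from a form on a projective $\mathbb Q[\mathbb Z/n]$-module, using Ranicki's localization theorem and the Rothenberg sequences. The explicit forms in [LS, §1] are singular, so they do not serve this purpose.

### What is new

We keep the strategy of [CW] and prove both inputs directly.

For (A), the equations
$$t_i^2+s\,\psi_i(x)=1\qquad(i=1,\dots,m),$$
where $(\psi_i)$ is a partition of unity, cut out a bordism among $2^m$ copies of a given manifold. Counting these copies with signs proves (A). The same bordism gives the null-bordisms needed to define $\tau_{(2)}$.

For (B), we write down the matrix. Its invertibility is the identity $n^2-(n^2-1)=1$.

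To my knowledge both arguments are new. They replace the acyclic embedding theorem, Hausmann's theorem, localization and the Rothenberg sequences. The general tools that remain are listed in Section 2, and all of them also underlie the earlier proof.

Several ideas are borrowed. Lemma 1 is a geometric form of the Lusternik–Schnirelmann principle that a product of $m$ reduced classes vanishes on a space covered by $m$ contractible open sets. Its equations resemble Davis's reflection construction [D], and diagonal embeddings of groups also drive [BDH]. In Lemma 3, the projection $e$ corresponds to the projective module used in [CW], and tensoring with $E_8$ is the standard way to make a form even.

## 2. Standard tools

### Signatures

A *$G$-cover* is a principal bundle with discrete group $G$; it need not be connected. Call it *faithful* if its monodromy $\pi_1\to G$ is injective on every component of the base.

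Let $P$ be a $G$-cover of a compact $4k$-manifold $W$. Its $L^2$-signature $\operatorname{sig}_{(2)}(W,P)$ is the von Neumann dimension of the positive part of the middle-dimensional $L^2$ intersection form, minus that of the negative part. Define the *defect*
$$\delta(W,P)=\operatorname{sig}_{(2)}(W,P)-\operatorname{sig}(W).$$
Write $\delta(W)$ for the defect of the universal cover, summed over the components of $W$. Defects add under disjoint union and change sign with the orientation.

We use three formal properties; see [CG, (2.3)] and [COT, Lemma 5.9 and Proposition 5.13].

- **Induction.** If $P$ is faithful, then $\delta(W,P)=\delta(W)$. If $P$ is trivial, then $\delta(W,P)=0$.
- **Bordism invariance.** If $P$ is a $G$-cover of a compact $(4k+1)$-manifold $V$, then $\delta(\partial V,P|_{\partial V})=0$.
- **Novikov additivity.** If a closed $4k$-manifold $X$ is the union of compact manifolds $A$ and $B$ along their common boundary, then $\delta(X,P)=\delta(A,P|_A)+\delta(B,P|_B)$.

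The first says that inducing to a larger group preserves von Neumann dimension. The other two follow from Poincaré duality, as for the ordinary signature. These properties do not contain (A): they also hold for Poincaré complexes, where (A) fails (see the introduction of [LS]).

A hermitian $\ell\times\ell$ matrix $\lambda$ over $\mathbb ZG$ is a self-adjoint operator on $\ell^2(G)^\ell$. Its defect is
$$\delta(\lambda)=\operatorname{tr}_G(\operatorname{sgn}\lambda)-\operatorname{sig}(\operatorname{aug}\lambda).$$
Here $\operatorname{sgn}\lambda$ is the positive spectral projection minus the negative one. The trace $\operatorname{tr}_G$ sums the coefficients of $1\in G$ in the diagonal entries, and $\operatorname{aug}$ sends every group element to $1$.

### Wall realization

The following is [W, Theorem 5.8 and its proof]; for the topological category see [KS, Essay III].

*Let $M$ be a closed connected $(4k-1)$-manifold, $k\geq2$, and let $\Gamma=\pi_1M$. Let $\lambda=\mu+\mu^*$ be an invertible matrix over $\mathbb Z\Gamma$ with zero class in the Whitehead group $\operatorname{Wh}(\Gamma)$. Then there are a compact manifold $Y$ with $\partial Y=M'\sqcup-M$ and a retraction $f\colon Y\to M$ such that:*

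1. *$f$ preserves stable tangent bundles, and $f|_{M'}$ is a simple homotopy equivalence;*
2. *$Y\simeq M\vee\bigvee S^{2k}$ relative to $M$, and the spheres have equivariant intersection matrix $\lambda$;*
3. *$Y$ is smooth if $M$ is smooth.*

By (1) and (2), both boundary inclusions are isomorphisms on $\pi_1$. Classes coming from the boundary lie in the radical of an intersection form, so (2) also gives
$$\delta(Y)=\delta(\lambda).\tag{$*$}$$

### Transversality

A map $F\colon Z\to\mathbb R^m$ on a manifold is *transverse to $0$* if two conditions hold. First, $V=F^{-1}(0)$ is a submanifold with $\partial V=V\cap\partial Z$. Second, a neighbourhood of $V$ is identified with a neighbourhood of $V\times0$ in $V\times\mathbb R^m$ so that $F$ becomes the projection. An orientation of $Z$ then orients $V$. We use [KS, Essay III, Theorem 1.1]:

*Suppose $\dim Z-m\ge5$ and $F$ is transverse to $0$ near a closed set $C\supset\partial Z$. Then $F$ agrees near $C$ with a map that is transverse to $0$ everywhere.*

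### Gluing

Call a compact manifold *admissible* if the inclusion of each boundary component is injective on $\pi_1$.

*If boundary components of an admissible manifold are glued in pairs, then each of its components maps $\pi_1$-injectively to the result.*

This is van Kampen's theorem together with the normal form theorems for amalgamated products and HNN extensions [SW].

### Thom's theorem

*A closed odd-dimensional manifold has a positive multiple that bounds* ([T]; [KS] for topological manifolds). We use this only to see that $\tau_{(2)}$ is defined, and not to distinguish homeomorphism types.

## 3. The bordism

**Lemma 1.** *Let $X$ be a closed connected manifold of dimension at least $5$, and let $G=\pi_1X$. For some $m\geq 1$ there is a compact manifold $V$ with a $G^m$-cover $P$ such that*
$$\partial V=\bigsqcup_{\epsilon\in\{\pm1\}^m}\epsilon_1\cdots\epsilon_m\,X_\epsilon,$$
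*where each $X_\epsilon$ is a copy of $X$. The cover $P$ is trivial over $X_{(1,\dots,1)}$ and faithful over every other $X_\epsilon$.*

*Proof.* Cover $X$ by open balls $U_1,\dots,U_m$, and choose a subordinate partition of unity $\psi_1,\dots,\psi_m$. Let
$$Z=\{(x,s,t)\in X\times[0,\infty)\times\mathbb R^m:\ \text{for each } i,\ t_i\ne0\text{ or }x\in U_i\}.$$
This is an open subset of the product, hence a manifold.

*The cover.* For each $i$, the space $Z$ is the union of the two open subsets
$$\{t_i<0\text{ or }x\in U_i\}\qquad\text{and}\qquad\{t_i>0\text{ or }x\in U_i\},$$
which meet in $\{x\in U_i\}$. Over the first take the pullback of the universal cover of $X$. Over the second take the trivial $G$-cover. A trivialization of the universal cover over $U_i$ glues these to a $G$-cover $P_i$ of $Z$. Let $P$ be the fibre product of $P_1,\dots,P_m$.

Put $X_\epsilon=X\times\{0\}\times\{\epsilon\}$. The monodromy $G\to G^m$ of $P$ over $X_\epsilon$ has $i$th coordinate the identity if $\epsilon_i=-1$, and trivial if $\epsilon_i=1$. So it is trivial for $\epsilon=(1,\dots,1)$ and injective otherwise.

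*The manifold.* Define $F\colon X\times[0,\infty)\times\mathbb R^m\to\mathbb R^m$ by
$$F_i(x,s,t)=t_i^2+s\,\psi_i(x)-1.$$
Its zero set has three properties.

- It is compact, because adding the equations gives $|t|^2+s=m$.
- It lies in $Z$, because $t_i=0$ forces $\psi_i(x)>0$.
- Over $s<1$ it consists of the $2^m$ disjoint sheets $t_i=\epsilon_i\sqrt{1-s\psi_i(x)}$. Near each sheet $(x,s,F)$ are coordinates, so $F$ is transverse to $0$ there.

Choose a compact neighbourhood $K\subset Z$ of the zero set. Apply transversality to $F|_Z$ with $C=\{s\le\frac12\}\cup(Z\setminus\operatorname{int}K)$. The new zero set $V$ is a closed subset of $K$, so it is a compact manifold. Its boundary is $\bigsqcup X_\epsilon$.

At $s=0$ the map is $t\mapsto(t_i^2-1)_i$, which has local degree $\epsilon_1\cdots\epsilon_m$ at $t=\epsilon$. This gives the stated orientations, after reversing that of $V$ if necessary. Finally, restrict $P$ to $V$. ∎

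**Corollary 2.** *Let $k\ge2$.*

*(a) Every closed $4k$-manifold $X$ has $\delta(X)=0$.*

*(b) If $A$ and $B$ are admissible $4k$-manifolds and there is an orientation-preserving homeomorphism $\partial A\cong\partial B$, then $\delta(A)=\delta(B)$.*

*Proof.* (a) We may assume that $X$ is connected. Take $V$ and $P$ from Lemma 1. The $2^m$ signs $\epsilon_1\cdots\epsilon_m$ sum to zero, so bordism invariance and induction give
$$0=\delta(\partial V,P|_{\partial V})=\sum_{\epsilon\ne(1,\dots,1)}\epsilon_1\cdots\epsilon_m\,\delta(X)=-\delta(X).$$

(b) Form the closed manifold $X=A\cup_\partial-B$. Treating its components separately, we may assume that it is connected. By the gluing fact, its universal cover restricts to faithful covers of $A$ and $B$. Part (a), additivity and induction give $0=\delta(X)=\delta(A)-\delta(B)$. ∎

## 4. The matrix

**Lemma 3.** *Let $\Gamma$ be a group with an element $g$ of finite order $n\geq2$. Then there is an invertible matrix $\lambda=\mu+\mu^*$ over $\mathbb Z\Gamma$ with zero class in $\operatorname{Wh}(\Gamma)$ and with $\delta(\lambda)>0$.*

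*Proof.* Put
$$e=\tfrac1n(1+g+\dots+g^{n-1}),\qquad u=n(1-2e)\in\mathbb Z\Gamma.$$
Then $e$ is a self-adjoint projection with trace $1/n$ and augmentation $1$. Hence $u^*=u$ and $u^2=n^2$.

The symmetric integer matrices
$$Q_0=(0),\qquad Q_{a+1}=\begin{pmatrix}Q_a&I\\ I&-Q_a\end{pmatrix}$$
satisfy $Q_a^2=aI$. Let $Q=Q_{n^2-1}$. Then
$$(uI+Q)(uI-Q)=(uI-Q)(uI+Q)=n^2I-(n^2-1)I=I.$$
So the hermitian matrix $H=(uI+Q)\oplus(uI-Q)$ is the block sum of a matrix and its inverse. It is therefore invertible, with zero Whitehead class.

Let $E$ be the $E_8$ matrix. It is positive definite, has determinant $1$, and equals $T+T^{\mathsf t}$ for an integer matrix $T$. Set
$$\lambda=E\otimes H,\qquad\mu=T\otimes H.$$
Then $\lambda=\mu+\mu^*$. Moreover $\lambda=(E\otimes I)(I\otimes H)$ is invertible with zero Whitehead class, since both factors are.

It remains to compute the defect. Let $\ell$ be the size of $\lambda$. The element $u$ acts as $-n$ on the image of $e$ and as $n$ on its kernel, while $\|Q\|<n$. So $\lambda$, which commutes with $eI$, is negative definite on the image of $eI$ and positive definite on its kernel. That is, $\operatorname{sgn}\lambda=(1-2e)I$. Likewise $\operatorname{aug}\lambda$ is negative definite, because $\operatorname{aug}u=-n$. Therefore
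$$\delta(\lambda)=\ell\Big(1-\frac2n\Big)+\ell=2\ell\Big(1-\frac1n\Big)>0.\qquad∎$$

## 5. Proof of the theorem

### The manifolds

Take $\lambda$ from Lemma 3 for $\Gamma=\pi_1M$, and put $c=\delta(\lambda)>0$. For $j\ge1$, apply Wall realization to the block sum of $j$ copies of $\lambda$. By $(*)$ we obtain an admissible manifold $Y_j$ with
$$\partial Y_j=M_j\sqcup-M,\qquad\delta(Y_j)=jc.$$
Put also $Y_0=M\times[0,1]$ and $M_0=M$. Each $M_j$ has a simple tangential homotopy equivalence to $M$, and is smooth if $M$ is.

An orientation-preserving homeomorphism $M_i\cong M_j$ gives one between $\partial Y_i$ and $\partial Y_j$. Corollary 2(b) then gives $ic=jc$, so $i=j$. A connected orientable manifold has only two orientations. Hence each homeomorphism type occurs at most twice among $M_0,M_1,M_2,\dots$. This proves every assertion except the one about $\tau_{(2)}$.

### Detection by $\tau_{(2)}$

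For a closed connected $(4k-1)$-manifold $N$, the invariant of [CW] is
$$\tau_{(2)}(N)=\delta(W)/r,\qquad\text{where $W$ is admissible and }\partial W=rN,\ r\ge1.$$
If $(W',r')$ is another choice, Corollary 2(b) applied to $r'W$ and $rW'$ shows that it gives the same value. In particular $|\tau_{(2)}|$ is a homeomorphism invariant.

Lemma 1 also shows that such a $W$ exists. By Thom's theorem, choose a compact $W_0$ with $\partial W_0=rN$. Take $V$ and $P$ from Lemma 1 for $X=N$. Glue $r$ copies of $-V$ to $W_0$ along the boundary components $-N_{(1,\dots,1)}$, and extend $P$ trivially over $W_0$. The cover is faithful on every remaining boundary component, so the result is admissible. Its boundary has $r$ more copies of $N$ than of $-N$. Glue each copy of $-N$ to a different copy of $N$. By the gluing fact we obtain an admissible $W$ with $\partial W=rN$. If a connected $W$ is wanted, take the connected sum of its components.

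Now choose admissible $W$ and $W'$ with $\partial W=rM$ and $\partial W'=rM_j$, taking disjoint copies to make the two multiplicities equal. The admissible manifolds $W'\sqcup-W$ and $rY_j$ have the same boundary. Corollary 2(b) gives $\delta(W')-\delta(W)=rjc$, that is,
$$\tau_{(2)}(M_j)=\tau_{(2)}(M)+jc.$$
So $|\tau_{(2)}|$ distinguishes the manifolds $M_j$ with $jc>2|\tau_{(2)}(M)|$ from each other and from $M$. ∎
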